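\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\Omega}
\newcommand{\domb}{\overline{\Omega}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Hf}{(\mathrm{H}_f)}
\newcommand{\Hm}{(\mathrm{H}_\mu)}
\newcommand{\Hc}{(\mathrm{H}_{\mathrm{cont}})}
\newcommand{\Hs}{(\mathrm{H}_*)}
\numberwithin{equation}{section}

\title[The censored Neumann problem]{On the censored Neumann problem in a half space for general L\'evy measures}
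\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the linear nonlocal Neumann problems in a half space introduced by Barles, Chasseigne, Georgelin and Jakobsen. For the censored model we prove the full comparison principle, up to the boundary, between bounded semicontinuous viscosity sub- and supersolutions. The L\'evy measure is any sum of a symmetric measure and a measure of finite variation for which the operator is continuous. No density, order or scaling property is required, and neither is a blow-up supersolution or any regularity of the solutions. Well-posedness, convergence of the truncated problems and uniqueness of the underlying Markov process follow. We also show that comparison fails for general reflection mechanisms, both for weakly and for strongly singular measures.
\end{abstract}

\maketitle

\section{Introduction}

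A jump process can be kept in a domain in several ways, and each of them leads to its own nonlocal Neumann problem. The simplest rule is to ignore the jumps that would leave the domain. This rule, called censoring, determines the motion as long as the process stays away from the boundary. It is much less clear that it determines how the process leaves the boundary, since infinitely many jumps may then have to be accepted or rejected in an arbitrarily short time. The analytic form of this question is the comparison principle for the associated partial integro-differential equation, and it is the subject of this article.
\\

\noindent\textsc{The Neumann problem --}
Let $\dom=\{x=(x',x_N)\in\R^N: x_N>0\}$. Barles, Chasseigne, Georgelin and Jakobsen \cite{BCGJ} developed a viscosity solution theory for
\begin{equation}\label{E}
\begin{cases}
u-I[u]=f&\text{in }\dom,\\
-\frac{\partial u}{\partial x_N}=0&\text{on }\partial\dom,
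\end{cases}
\end{equation}
where $\mu$ is a L\'evy measure and
$$I[u](x)=\lim_{b\to0^+}\int_{|z|>b}[u(x+\eta(x,z))-u(x)]\,d\mu(z).$$
The reflection $\eta$ satisfies
\begin{equation}\label{refl}
x+\eta(x,z)\in\domb,\qquad \eta(x,z)=z\ \text{ whenever }x+z\in\domb,
\end{equation}
and the censored model is
\begin{equation}\label{cens}
\eta(x,z)=z\,1_{\{x_N+z_N\ge0\}}.
\end{equation}

When the reflection is a contraction in the normal variable, comparison holds for every sum of a symmetric measure and a measure of finite variation \cite[Theorem 4.1]{BCGJ}. Censoring is not a contraction, and for it \cite{BCGJ} contains two partial results. In Theorem 5.1 there, $\mu$ has finite variation and the existence of a supersolution blowing up at the boundary is assumed. In Theorem 6.1, $\mu$ is the sum of $|z|^{-N-\alpha}dz$, with $1<\alpha<2$, and a measure integrating $1\wedge|z|^{\alpha-1}$, and the functions to be compared must satisfy a H\"older condition of exponent larger than $\alpha-1$ at the boundary. Comparison for semicontinuous solutions is left open.
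\\

\noindent\textsc{Main results --}
We remove all these restrictions. Theorem \ref{main} states that \emph{in the censored case, a bounded usc subsolution lies below a bounded lsc supersolution in $\domb$, for every sum of a symmetric measure and a measure of finite variation which charges no hyperplane $\{z_N=a\}$, $a<0$.} The last condition is the standing continuity assumption of \cite{BCGJ}. The theorem covers the non-symmetric kernels $g(z)|z|^{-N-\alpha}$ for all $\alpha\in(0,2)$, with $g\ge0$ bounded and Lipschitz near $0$. It applies equally to singular or lacunary measures, to one-sided measures of finite variation, and to measures whose order oscillates from one scale to the next. We never need to know whether the process reaches the boundary. As consequences we obtain well-posedness, convergence of the truncation procedure, and a unique Markov process behind \eqref{E}.

The proof does not double the variables. In Section \ref{sec:comp} we reduce comparison to the uniqueness of nonnegative measures solving an adjoint equation, and in Section \ref{sec:red} we reduce the latter to dimension one. In Section \ref{sec:half} we show that, on the half line, mass can enter from the origin in only one way. This rests on a boundary Harnack inequality, proved in Section \ref{sec:harn}. A general L\'evy measure has no regularizing effect, so we only ask for an inequality along a sequence of scales and up to a small translation. Such an inequality follows from one feature of censoring: the closer a path is to the boundary, the more of its jumps are censored.

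Comparison now holds under the same hypotheses for all four models of \cite{BCGJ}, and one may expect it for every reflection satisfying the general assumptions of that paper. In Section \ref{sec:counter} we show that this is false. Already for $N=1$, a symmetric measure and a continuous reflection, comparison may fail at interior points and the truncation procedure may diverge.

Our arguments use the linearity of the equation and the flatness of the boundary. We make no claim about nonlinear equations or curved domains.
\\

\noindent\textsc{Related work --}
The closest continuation of \cite{BCGJ} is due to Ghilli \cite{Gh}. She proves comparison in smooth domains for censored operators with kernels of order less than one, in the presence of a dominating Hamiltonian. The normal projection model is treated for fully nonlinear equations by Barles, Georgelin and Jakobsen \cite{BGJ}. For the kernel $|z|^{-N-\alpha}$, the censored and reflected processes were constructed by Bogdan, Burdzy and Chen \cite{BBC} and studied further by Guan and Ma \cite{GM}. Boundary regularity of the weak solutions was obtained by Audrito, Felipe-Navarro and Ros-Oton \cite{AFR} and by Fall \cite{Fa}, who shows that the normal derivative vanishes when $\alpha>1$. These works rely on the symmetry and scaling of the kernel.

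On the half line, Kim, Song and Vondra\v{c}ek \cite{KSV} study resurrected stable processes and their self-similar recurrent extensions. Caballero, Chaumont and Rivero \cite{CCR} consider general L\'evy processes censored until their absorption at $0$. They prove the Feynman--Kac formula which underlies Section \ref{sec:half}, and they raise the question of extending the process beyond absorption.

We also borrow some classical ideas. The duality between smooth supersolutions and occupation measures comes from control theory, see Fleming and Vermes \cite{FV}. The use of the Wiener--Hopf factorization to classify positive solutions on a half line goes back, for killed L\'evy processes, to Silverstein \cite{Si}. Deducing uniqueness from a common minorant is the usual argument for kernel functions, as in Hunt and Wheeden \cite{HW}.

\section{Assumptions and definition of solutions}\label{sec:ass}

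Except in Section \ref{sec:counter}, $\eta$ is given by \eqref{cens}. We use the following assumptions.
\begin{itemize}
\item[$\Hf$] $f\in C_b(\domb)$.\smallskip
\item[$\Hm$] $\mu=c\mu_*+\mu_\#$, where $c\in\{0,1\}$ and $\mu_*,\mu_\#$ are nonnegative measures on $\R^N\setminus\{0\}$ with
$$\int 1\wedge|z|^2\,d\mu_*<\infty,\qquad\int1\wedge|z|\,d\mu_\#<\infty.$$
The measure $\mu_*$ is invariant under $z\mapsto-z$ and $z\mapsto(-z',z_N)$.\smallskip
\item[$\Hc$] $\mu(\{z_N=a\})=0$ for every $a<0$.\smallskip
\item[$\Hs$] If $c=1$, then $\int_{|z|<1}|z_N|\,d\mu_*=\infty$.
\end{itemize}

\begin{remark}
In \cite{BCGJ}, $\mu_*$ is said to be symmetric and of infinite variation. The two invariances and $\Hs$ are the form in which this is used there, see the proofs of Lemmas 2.2 and 3.3 of that paper. We need $\Hs$ only for existence.
\end{remark}

\begin{remark}
For the censored model, $\Hc$ is the weak continuity assumption $(\mathrm H^3_\eta)$ of \cite{BCGJ}. Without it, \eqref{E} may have no solution. For instance, if $N=1$ and $\mu=\delta_{-1}$, a continuous solution satisfies $u=f$ in $(0,1)$ and $2u(x)=f(x)+u(x-1)$ for $x>1$, which forces $f(1)=f(0)$.
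\end{remark}

We write $I=I_\delta+I^\delta$, where the two terms correspond to $|z|<\delta$ and $|z|\ge\delta$. All our reflections satisfy $|\eta(x,z)|\le|z|$, and then \cite[Definition 2.1]{BCGJ} reads as follows.

\begin{definition}\label{def}
A bounded usc function $u$ on $\domb$ is a \emph{subsolution} of \eqref{E} if, whenever $\phi\in C^2(\R^N)$, $\delta>0$ and $x$ maximizes $u-\phi$ in $B(x,\delta)\cap\domb$, we have
\begin{align*}
u(x)-I_\delta[\phi](x)-I^\delta[u](x)&\le f(x)&&\text{if $x\in\dom$ or $c=0$,}\\
-\tfrac{\partial\phi}{\partial x_N}(x)&\le0&&\text{if $x\in\partial\dom$ and $c=1$.}
\end{align*}
A function $v$ is a \emph{supersolution} if $-v$ is a subsolution with datum $-f$. A \emph{solution} is a function with both properties.
\end{definition}

We quote one result from \cite{BCGJ}, in the two situations where we need it.

\begin{theorem}[{\cite[Lemma 3.1 and Theorem 3.2]{BCGJ}}]\label{trunc}
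Assume $\Hf$, $\Hm$ and $\Hs$. Assume either \eqref{cens} and $\Hc$, or that $N=1$ and $\eta$ is continuous in $x$ and satisfies \eqref{refl} and $|\eta(x,z)|\le|z|$. When $\mu$ is replaced by $1_{\{|z|>1/k\}}\mu$, the equation $u-I[u]=f$ in $\domb$ has a unique solution $u_k\in C_b(\domb)$, and $\|u_k\|_\infty\le\|f\|_\infty$. The functions
$$\overline u(x)=\limsup_{k\to\infty,\,y\to x}u_k(y),\qquad \underline u(x)=\liminf_{k\to\infty,\,y\to x}u_k(y)$$
are respectively a subsolution and a supersolution of \eqref{E}.
\end{theorem}

Let $C_b^\infty$ denote the bounded smooth functions with bounded derivatives of all orders. Our test functions form the algebra
$$\D=\Big\{\phi\in C_b^\infty(\R^N):\ \tfrac{\partial\phi}{\partial x_N}=0\text{ in }\{x_N\le\eps\}\text{ for some }\eps>0\Big\}.$$
We fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$, and we set $\chi_R=\chi(\cdot/R)$ and
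$$\theta_R(x)=1-\big(1-\chi_R(|x'|)\big)\big(1-\chi_R(x_N)\big),\qquad \mathrm d(x)=\arctan x_N.$$
Thus $\theta_R\in\D$ vanishes in $B(0,R)$ and equals $1$ in $\domb$ outside a compact set.

\begin{lemma}\label{test}
Assume $\Hm$ and $\Hc$.
\begin{itemize}
\item[$(i)$] If $\phi\in\D$, then $I[\phi]$ is well defined on $\domb$ and belongs to $C_b(\domb)$.
\item[$(ii)$] $\|I[\theta_R]\|_\infty\to0$ as $R\to\infty$.
\item[$(iii)$] $I[\mathrm d]$ is bounded from below in $\dom$, and in $\domb$ if $c=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By the invariances of $\mu_*$, for $0<b<\eps$,
\begin{equation}\label{compens}
\int_{\substack{b<|z|<\eps\\ z_N\ge-x_N}}D\phi(x)\cdot z\,d\mu_*=\frac{\partial\phi}{\partial x_N}(x)\int_{\substack{b<|z|<\eps\\ z_N>x_N}}z_N\,d\mu_*.
\end{equation}
If $\phi$ and $\eps$ are as in the definition of $\D$, one of the factors on the right is zero. Hence
\begin{equation}\label{formula}
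\begin{aligned}
I[\phi](x)={}&c\int_{z_N\ge-x_N}\big[\phi(x+z)-\phi(x)-D\phi(x)\cdot z\,1_{\{|z|<\eps\}}\big]\,d\mu_*\\
&+\int_{z_N\ge-x_N}[\phi(x+z)-\phi(x)]\,d\mu_\#.
\end{aligned}
\end{equation}
Now $(i)$ follows from $\Hc$ and dominated convergence. For $\theta_R$ with $R\ge1$ we may take $\eps=1$. The first integrand is then bounded by $C|z|^2/R^2$ for $|z|<1$, and the remaining integrands by $C(1\wedge|z|/R)$. This gives $(ii)$. Finally, $I[\mathrm d]$ is the sum of the right-hand side of \eqref{formula} with $\eps=1$, which is bounded, and of $c$ times the limit of \eqref{compens}, which is nonnegative.
\end{proof}

\section{Comparison in the censored case}\label{sec:comp}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{cens}, $\Hf$, $\Hm$ and $\Hc$. If $u$ is a bounded usc subsolution and $v$ is a bounded lsc supersolution of \eqref{E}, then $u\le v$ in $\domb$.
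\end{theorem}

Applied to the functions of Theorem \ref{trunc}, it gives $\overline u=\underline u$, and hence well-posedness.

\begin{corollary}\label{wp}
If $\Hs$ also holds, then \eqref{E} has a unique solution $u\in C_b(\domb)$. The map $f\mapsto u$ is a linear contraction for the supremum norm, and $u_k\to u$ locally uniformly in $\domb$.
\end{corollary}

We write $\sigma(g)=\int g\,d\sigma$. Given $\lambda>0$ and a finite nonnegative measure $\beta$ on $\domb$, which we call the source, the \emph{adjoint problem} is to find a finite \emph{nonnegative} measure $\sigma$ on $\domb$ such that
\begin{equation}\label{adj}
\sigma(\lambda\phi-I[\phi])=\beta(\phi)\qquad\text{for all }\phi\in\D.
\end{equation}
The choice $\phi=1$ shows that $\lambda\sigma(1)=\beta(1)$. The proof of Theorem \ref{main} uses two facts about this problem. The first is proved below, and the second occupies Sections \ref{sec:red}--\ref{sec:harn}.

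\begin{lemma}\label{dual}
Assume $\Hm$ and $\Hc$. For all $\lambda$, $\beta$ and $f\in C_b(\domb)$, there is a solution $\sigma$ of \eqref{adj} with
$$\sigma(f)=p(f):=\inf\big\{\beta(\phi):\ \phi\in\D,\ \lambda\phi-I[\phi]\ge f\text{ in }\domb\big\}.$$
\end{lemma}

\begin{theorem}\label{uniq}
Assume $\Hm$ and $\Hc$. For all $\lambda$ and $\beta$, the solution of \eqref{adj} is unique.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1 --} \textit{Comparison with test functions.}
Let $\phi\in\D$ satisfy $\phi-I[\phi]\ge f$ in $\domb$. We claim that $u\le\phi$. For $0<\eps<1$ and $M=2\|u-\phi\|_\infty+3$, set
$$\Phi=\phi+M\theta_R-\eps\,\mathrm d.$$
Then $u-\Phi$ attains its maximum over $\domb$ at some point $\bar x$. On the boundary $-\partial\Phi/\partial x_N=\eps>0$, so $\bar x\in\dom$ if $c=1$. In all cases the first inequality of Definition \ref{def} therefore holds at $\bar x$. Since the maximum is global, $I^\delta[u](\bar x)\le I^\delta[\Phi](\bar x)$, and Lemma \ref{test} gives
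$$u(\bar x)\le f(\bar x)+I[\Phi](\bar x)\le\phi(\bar x)+M\|I[\theta_R]\|_\infty+C\eps.$$
Consequently $u-\Phi\le M\|I[\theta_R]\|_\infty+(C+2)\eps$ in $\domb$. The claim follows as $R\to\infty$ and $\eps\to0$.
\smallskip

\noindent\textbf{Step 2 --} \textit{Duality.}
Fix $x\in\domb$, and let $\sigma_x$ be the unique solution of \eqref{adj} for $\lambda=1$ and $\beta=\delta_x$. By Step 1 and Lemma \ref{dual}, $u(x)\le p(f)=\sigma_x(f)$. The same argument applies to $-v$ and $-f$, and so
\begin{equation}\label{sandwich}
u(x)\le\sigma_x(f)\le v(x).
\end{equation}
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dual}]
If $\phi\in\D$ and $\lambda\phi-I[\phi]\ge m$ for a constant $m$, then $\lambda\phi\ge m$ in $\domb$. Indeed, for $M>2\|\phi\|_\infty$ the function $\phi+M\theta_R$ has a minimum point in $\domb$. There $I[\phi]\ge-M\|I[\theta_R]\|_\infty$, and we let $R\to\infty$. Since $\D$ contains the constants, we deduce that
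$$\beta(1)\inf g\le\lambda\,p(g)\le\beta(1)\sup g\qquad\text{for }g\in C_b(\domb).$$
Thus $p$ is a finite sublinear functional. By the Hahn--Banach theorem there is a linear functional $\ell\le p$ on $C_b(\domb)$ with $\ell(f)=p(f)$. It is positive, because $p(g)\le0$ for $g\le0$. Applying $\ell\le p$ to $\pm(\lambda\phi-I[\phi])$, we find $\ell(\lambda\phi-I[\phi])=\beta(\phi)$ for $\phi\in\D$. In particular,
$$\lambda\ell(\theta_R)=\beta(\theta_R)+\ell(I[\theta_R])\to0\qquad\text{as }R\to\infty.$$
Hence the measure $\sigma$ which represents $\ell$ on $C_c(\domb)$ represents it on all of $C_b(\domb)$.
\end{proof}

Theorem \ref{uniq} also identifies the process behind \eqref{E}, which is not constructed in \cite{BCGJ}.

\begin{corollary}\label{process}
Assume \eqref{cens}, $\Hm$ and $\Hc$. For every $x\in\domb$ there is a c\`adl\`ag process $Y$ in $\domb$, unique in law, such that $Y_0=x$ and $\phi(Y_t)-\int_0^tI[\phi](Y_s)\,ds$ is a martingale for all $\phi\in\D$. It is a Markov process, and the solution of Corollary \ref{wp} is $u(x)=\E\int_0^\infty e^{-t}f(Y_t)\,dt$.
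\end{corollary}

\begin{proof}
The elements of $\D$ with compact support in $\domb$ are dense in $C_0(\domb)$. The operator $I$ maps them into $C_0(\domb)$ and satisfies the positive maximum principle. By \cite[Theorem 4.5.4]{EK}, the martingale problem for these functions has a c\`adl\`ag solution in the one-point compactification of $\domb$. Since $1-\theta_R\to1$ and $I[\theta_R]\to0$ boundedly, the paths are c\`adl\`ag in $\domb$ itself \cite[Theorem 4.3.8]{EK}. The martingale property extends to every $\phi\in\D$, because $I[(1-\theta_R)\phi]\to I[\phi]$ boundedly by \eqref{formula}.

For any solution with initial law $\beta$, the measure $\int_0^\infty e^{-\lambda t}\PP(Y_t\in\cdot)\,dt$ solves \eqref{adj}. By Theorem \ref{uniq} and right continuity, the law of each $Y_t$ is determined by $\beta$. This implies uniqueness in law and the Markov property \cite[Theorem 4.4.2]{EK}. The formula for $u$ is \eqref{sandwich}.
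\end{proof}

\section{Reduction to dimension one}\label{sec:red}

In this section we deduce Theorem \ref{uniq} from its one-dimensional case by a Fourier transform in $x'$. Some care is needed because uniqueness is only asserted among nonnegative measures. We denote the total variation norm by $\|\cdot\|$.

\begin{proof}[Proof of Theorem \ref{uniq}, assuming it for $N=1$]
The image of $\mu$ under $z\mapsto z_N$, restricted to $\R\setminus\{0\}$, satisfies $\Hm$ and $\Hc$. Let $I_0$ be the corresponding censored operator on $[0,\infty)$, and let $\varphi$ range over the one-dimensional class $\D$. For $\zeta\in\R^{N-1}$, the invariances of $\mu_*$ give
$$I[e^{i\zeta\cdot x'}\varphi(x_N)]=e^{i\zeta\cdot x'}\,(I_0[\varphi]+Q_\zeta\varphi)(x_N),$$
where
$$Q_\zeta\varphi(t)=\int_{z_N\ge-t}\varphi(t+z_N)\,\big[c(\cos(\zeta\cdot z')-1)\,d\mu_*+(e^{i\zeta\cdot z'}-1)\,d\mu_\#\big].$$
The kernel of $Q_\zeta$ has total variation at most some $C_\zeta<\infty$, uniformly in $t$. For a measure $\sigma$ on $\domb$, let $\sigma_\zeta$ be the image of $e^{i\zeta\cdot x'}\sigma$ under $x\mapsto x_N$. If $\sigma$ solves \eqref{adj}, then
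\begin{equation}\label{fourier}
\sigma_\zeta(\lambda\varphi-I_0[\varphi]-Q_\zeta\varphi)=\beta_\zeta(\varphi),\qquad|\sigma_\zeta|\le\sigma_0.
\end{equation}
Let $\sigma$ and $\tilde\sigma$ be two solutions. Since $Q_0=0$, we already know that $\sigma_0=\tilde\sigma_0$. We fix $\zeta\ne0$ and $\Lambda>\max(\lambda,2C_\zeta)$, and we show that $\sigma_\zeta=\tilde\sigma_\zeta$.
\smallskip

\noindent\textbf{Step 1 --} \textit{Uniqueness among dominated measures.}
Call a complex measure $m$ on $[0,\infty)$ \emph{dominated} if $|m|\le\bar m$, where $\bar m$ solves the adjoint problem for $\Lambda-I_0$ with some nonnegative source. Such measures form a vector space. We claim that
\begin{equation}\label{dom}
\|m\|\le2\|s\|/\Lambda
\end{equation}
if $m$ is dominated and $m(\Lambda\varphi-I_0[\varphi])=s(\varphi)$ for a complex measure $s$ and all $\varphi$.

Suppose first that $m$ and $s$ are real. By Lemma \ref{dual} there are solutions $m_1,m_2$ with sources $s^+,s^-$. Then $m+\bar m+m_2$ and $\bar m+m_1$ are nonnegative solutions with the same nonnegative source. They coincide, so $m=m_1-m_2$ and $\|m\|\le\|s\|/\Lambda$. Taking real and imaginary parts gives \eqref{dom}.

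In particular, a dominated measure with $m(\Lambda\varphi-I_0[\varphi]-Q_\zeta\varphi)=0$ for all $\varphi$ satisfies $\|m\|\le2C_\zeta\|m\|/\Lambda$, and therefore vanishes.
\smallskip

\noindent\textbf{Step 2 --} \textit{From $\Lambda$ to $\lambda$.}
The measure $\sigma_0$ solves the adjoint problem for $\Lambda-I_0$ with source $\beta_0+(\Lambda-\lambda)\sigma_0$. Hence $m=\sigma_\zeta-\tilde\sigma_\zeta$ is dominated, and
$$m(\Lambda\varphi-I_0[\varphi]-Q_\zeta\varphi)=s(\varphi),\qquad s:=(\Lambda-\lambda)m.$$
Write $s=e^{i\omega}|s|$ with $\omega$ real and Borel, and let $\beta'$ be the image of $|s|$ under $t\mapsto(\omega(t)\zeta/|\zeta|^2,t)$. Then $\beta'_\zeta=s$. Let $\sigma'$ be a solution of \eqref{adj} in $\domb$ with data $\Lambda$ and $\beta'$. By \eqref{fourier}, $\sigma'_\zeta$ is dominated and satisfies the same equation as $m$. Step 1 gives $m=\sigma'_\zeta$, and so
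$$\|m\|\le\sigma'(1)=\|s\|/\Lambda=(1-\lambda/\Lambda)\|m\|.$$
Thus $m=0$. As $\zeta$ is arbitrary, $\sigma=\tilde\sigma$.
\end{proof}

\section{The adjoint problem on the half line}\label{sec:half}

In this section and the next one, $N=1$ and $\Hm$, $\Hc$ hold. Dividing $\mu$ and $\beta$ by $\lambda$, we assume that $\lambda=1$. Let $\D_0$ be the set of $\varphi\in C_b^\infty(\R)$ which vanish on $(-\infty,\eps]$ for some $\eps>0$. For $\varphi\in\D_0$ we have
$$I[\varphi]=L\varphi+\kappa\varphi\quad\text{on }[0,\infty),$$
where
$$L\varphi(x)=\mathrm{P.V.}\!\int[\varphi(x+z)-\varphi(x)]\,d\mu(z),\qquad\kappa(x)=\mu((-\infty,-x)).$$
The function $\kappa$ is continuous and nonincreasing on $(0,\infty)$. When $\kappa$ multiplies a function vanishing at $0$, we give the product the value $0$ there. The possible ways of entering from the origin are described by the cone
$$\mathcal C=\big\{\sigma\ge0\text{ finite on }[0,\infty):\ \sigma(\varphi-L\varphi-\kappa\varphi)=0\text{ for all }\varphi\in\D_0\big\}.$$

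\begin{theorem}\label{cone}
Two elements of $\mathcal C$ with the same mass are equal.
\end{theorem}

We first introduce some notation. Let $\xi$ be the L\'evy process with generator $L$, started at $0$, and let $T$ be an independent exponential time with mean $1$. Set
$$J=-\inf_{t\le T}\xi_t,\qquad S=\xi_T+J.$$
We use the Wiener--Hopf factorization in the following form, see \cite[Section VI.2]{Be} or \cite[Chapter 6]{Ky}. \emph{The variables $J$ and $S$ are independent, and there are $b\ge0$ and a measure $\pi$ on $(0,\infty)$ with $\int1\wedge z\,d\pi<\infty$ such that}
\begin{equation}\label{WH}
\big(\E e^{i\zeta S}\big)^{-1}=1-ib\zeta+\int(1-e^{i\zeta z})\,d\pi(z),\qquad\zeta\in\R.
\end{equation}
(The compound Poisson case, which some accounts exclude, follows by adding a drift and sending it to zero.)

Under $\PP_x$ we put $X=x+\xi$ and
$$\tau_s=\inf\{t\ge0:X_t\le s\},\qquad\tau=\tau_0,\qquad\tau_s^+=\inf\{t\ge0:X_t\ge s\}.$$
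By quasi-left continuity, $\{T<\tau\}=\{J<x\}$ almost surely. The Green operator of the killed process and the survival probability are
\begin{equation}\label{G}
Gg(x)=\E_x[g(X_T);T<\tau]=\E[g(x-J+S);J<x],\qquad h=G1.
\end{equation}
For a Borel function $V$ with $0\le V\le\kappa$ on $(0,\infty)$, we set
$$e_V(t)=1_{\{t<\tau\}}\exp\int_0^tV(X_s)\,ds,\qquad G_Vg(x)=\E_x[e_V(T)g(X_T)].$$
Expanding the exponential and using the Markov property, we obtain for $g\ge0$
\begin{equation}\label{series}
G_Vg=\sum_{n\ge0}(GV)^nGg=G(g+VG_Vg).
\end{equation}
By Lemma \ref{submarkov} in the Appendix, $G_V1\le1$. Dynkin's formula gives $G(\varphi-L\varphi)=\varphi$ for $\varphi\in\D_0$, and therefore
\begin{equation}\label{dynkin}
G_V(\varphi-L\varphi-V\varphi)=\varphi\qquad\text{for }\varphi\in\D_0.
\end{equation}
The operator $G_\kappa$ is the resolvent of the censored process killed at the origin \cite[Theorem 1]{CCR}. We shall compare two bounded approximations of $\kappa$, a truncation and a translation:
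$$V_r(x)=\kappa(x\vee r),\qquad W_r(x)=\kappa(x+r).$$

The proof of Theorem \ref{cone} needs a representation formula, proved at the end of this section, and a boundary Harnack inequality, proved in the next one.

\begin{lemma}\label{rep}
Let $\sigma,\beta$ be finite nonnegative measures on $[0,\infty)$ such that $\sigma(\varphi-L\varphi-\kappa\varphi)=\beta(\varphi)$ for all $\varphi\in\D_0$. Then there is $a\ge0$ such that
$$\sigma(g)=a\,\E g(S)+\beta(Gg)+\sigma(\kappa\,Gg)\qquad\text{for all Borel }g\ge0.$$
\end{lemma}

\begin{proposition}\label{harnack}
Assume that $h(0^+)=0$. There are $c_0\in(0,1)$, a sequence of numbers $r\to0^+$, and a tight family of probability measures $\Sigma_r$ on $[0,\infty)$ such that
\begin{equation}\label{Sigma}
\Sigma_r(\varphi-L\varphi-W_r\varphi)=0\qquad\text{for }\varphi\in\D_0,
\end{equation}
and, for every bounded Lipschitz function $g\ge0$,
\begin{equation}\label{BHI}
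G_{V_r}g\ge c_0\big(\Sigma_r(g)-r\Lip(g)\big)\,G_{V_r}1\qquad\text{in }(0,r].
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $\sigma\in\mathcal C$, and let $g\ge0$ be bounded and Lipschitz. We apply Lemma \ref{rep}, with $\beta=0$, to $\tilde g=g+VG_Vg$. By \eqref{series} we get
\begin{equation}\label{lastexit}
\sigma(g)=a\,\E\tilde g(S)+\sigma\big((\kappa-V)G_Vg\big),
\end{equation}
provided that $V$ is $\sigma$-integrable on $(0,\infty)$.
\smallskip

\noindent\textsc{First case --} $h(0^+)>0$. Lemma \ref{rep} gives $\sigma(\kappa h)\le\sigma(1)$, so we may take $V=\kappa$. Then \eqref{lastexit} says that $\sigma$ is a multiple of a measure which does not depend on $\sigma$.
\smallskip

\noindent\textsc{Second case --} $h(0^+)=0$. We take $V=V_r$ with $r$ as in Proposition \ref{harnack}, and we check that $\tilde g$ is continuous. By Lemma \ref{est}, $J$ has no atoms, so $G$ preserves $C_b([0,\infty))$ by \eqref{G}. The function $w=\sum_n(VG)^n1=1+VG_V1$ satisfies
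$$1\le w\le1+\kappa(r),\qquad VGw=w-1\le\frac{\kappa(r)}{1+\kappa(r)}\,w.$$
Hence the series $\tilde g=\sum_n(VG)^ng$ converges uniformly, and $\tilde g\in C_b([0,\infty))$. The independence of $J$ and $S$ now yields
$$\E\tilde g(S)=\lim_{\delta\to0^+}\E[\tilde g(\delta-J+S)\mid J<\delta]=\lim_{\delta\to0^+}\frac{G_Vg(\delta)}{h(\delta)}.$$
Moreover $\kappa-V$ is nonnegative and vanishes on $[r,\infty)$. The right-hand side of \eqref{lastexit} is thus a positive linear functional of the restriction of $G_Vg$ to $(0,r]$. Using \eqref{lastexit} for $g$ and for $1$, we deduce from \eqref{BHI} that
$$\sigma(g)\ge c_0\big(\Sigma_r(g)-r\Lip(g)\big)\,\sigma(1).$$

Let $\Sigma$ be a weak limit point of $\Sigma_r$ as $r\to0$. It is a probability measure independent of $\sigma$. It belongs to $\mathcal C$ by \eqref{Sigma}, since $W_r\varphi\to\kappa\varphi$ uniformly for $\varphi\in\D_0$. We have shown that
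$$\sigma\ge c_0\,\sigma(1)\,\Sigma\qquad\text{for every }\sigma\in\mathcal C.$$
The difference $\sigma-c_0\sigma(1)\Sigma$ is again in $\mathcal C$ and has mass $(1-c_0)\sigma(1)$. Iterating, we find $\sigma=\sigma(1)\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq} for $N=1$]
Let $\sigma$ solve \eqref{adj}, and define $\sigma^{\min}(g)=\beta(G_\kappa g)$. Iterating Lemma \ref{rep} and using \eqref{series}, we see that $\sigma\ge\sigma^{\min}$. By \eqref{dynkin}, $\sigma-\sigma^{\min}\in\mathcal C$. Its mass is $\beta(1)-\sigma^{\min}(1)$, so Theorem \ref{cone} determines it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rep}]
\textbf{Step 1 --} \textit{We have $b\,\sigma(\{0\})=0$.}
If $\int1\wedge|z|\,d\mu<\infty$, then by the independence of $J$ and $S$,
$$|\E e^{i\zeta S}|^{-1}\le|\E e^{i\zeta\xi_T}|^{-1}=\Big|1+\int(1-e^{i\zeta z})\,d\mu\Big|=o(|\zeta|)\quad\text{as }|\zeta|\to\infty,$$
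and \eqref{WH} gives $b=0$. Otherwise $\int_{(0,1)}z\,d\mu=\infty$, by the symmetry of $\mu_*$. For small $\eps$ we then use the test function
$$\varphi_\eps(x)=\int_{-\infty}^x\chi_\eps(t)(1-\chi(t))\,dt.$$
It satisfies $0\le\varphi_\eps\le2$, $0\le\varphi_\eps'\le1$ and $\varphi_\eps''\ge-\|\chi'\|_\infty$. By $\Hm$, $L\varphi_\eps\ge-C$ with $C$ independent of $\eps$. The equation gives $\sigma(L\varphi_\eps)\le2\sigma(1)$, while
$$L\varphi_\eps(0)\ge\int_{(0,1)}(z-2\eps)^+\,d\mu\to\infty.$$
Hence $\sigma(\{0\})=0$.
\smallskip

\noindent\textbf{Step 2 --} \textit{Removing one Wiener--Hopf factor.}
For $F\in C_b^\infty(\R)$ let
\begin{gather*}
\Pi_+F=\E F(\cdot+S),\qquad\Pi_-F=\E F(\cdot-J),\\
\mathcal AF=bF'+\int[F(\cdot+z)-F]\,d\pi(z).
\end{gather*}
By \eqref{WH}, $S$ has the law at time $T$ of an independent subordinator with generator $\mathcal A$. On $C_b^\infty(\R)$ we therefore have $\Pi_+=(1-\mathcal A)^{-1}$ and $\Pi_-\Pi_+=(1-L)^{-1}$, so that $(1-L)\Pi_-=1-\mathcal A$. Since $\Pi_-$ preserves $\D_0$, we may take $\varphi=\Pi_-F$ in the equation. This gives
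\begin{equation}\label{factor}
\sigma(F-\mathcal AF)=\varrho(F)\qquad\text{for }F\in\D_0,
\end{equation}
where $\varrho$ is the nonnegative measure on $(0,\infty)$ defined by
$$\varrho(F)=\int_{(0,\infty)}\E[F(x-J);J<x]\,(\beta+\kappa\sigma)(dx).$$
For $F=\chi_\eps$ we have $\mathcal AF\ge0$. Letting $\eps\to0$, we obtain $a:=\sigma(1)-\varrho(1)\ge0$.
\smallskip

\noindent\textbf{Step 3 --} \textit{Conclusion.}
Let $g\in C_b^\infty(\R)$, $F=\Pi_+g$ and $F_\eps=(F-F(0))\chi_\eps\in\D_0$. On $[0,\infty)$, the functions $F_\eps$ converge uniformly to $F-F(0)$, and $F'_\eps$ converges boundedly to $F'1_{(0,\infty)}$. By Step 1,
$$F_\eps-\mathcal AF_\eps\to g-F(0)\qquad\text{boundedly and $\sigma$-a.e.}$$
Hence \eqref{factor} becomes $\sigma(g)-F(0)\sigma(1)=\varrho(F)-F(0)\varrho(1)$. Here $F(0)=\E g(S)$, and $\varrho(F)=\beta(Gg)+\sigma(\kappa Gg)$ by \eqref{G}. This is the stated formula for smooth $g$. Being an identity between finite measures, it extends to all Borel $g\ge0$.
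\end{proof}

\section{A boundary Harnack inequality}\label{sec:harn}

This section is devoted to Proposition \ref{harnack}. We cut a path near its lowest point and translate what follows. Since $\kappa$ is monotone, the weight of this part lies between those given by $W_r$ and by $V_r$. The main task is to show that these two weights have comparable total masses for suitable $r$. To do so, we let the process itself move down by at least $r$, which undoes the translation in $W_r$.

\begin{proof}[Proof of Proposition \ref{harnack}]
We use the elementary estimates of Lemmas \ref{submarkov} and \ref{est}. Set
$$H_r=G_{V_r}1,\qquad K_r=G_{W_r}1,\qquad Z(r)=\liminf_{\delta\to0^+}\frac{H_r(\delta)}{h(\delta)}.$$

\noindent\textbf{Step 1 --} \textit{Choice of the scales.}
Since $h$ is continuous and $h(0^+)=0$, there are $r_k\downarrow0$ with $h(r_k)=24^{-k}$ for $k\ge1$. Subadditivity gives $r_{k+1}\le r_k/2$. By Lemma \ref{est}\,$(v)$, $1\le Z(r_k)\le5\cdot24^k$. As $24^2<600$, we have $Z(r_{k+2})\le600\,Z(r_k)$ for infinitely many $k$. We fix such a $k$ and write $\rho=r_k$, $s=r_{k+1}$, $r=r_{k+2}$. Thus
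\begin{equation}\label{scales}
r\le\frac s2\le\frac\rho4,\qquad\frac{h(r)}{h(s)}=\frac{h(s)}{h(\rho)}=\frac1{24},\qquad Z(r)\le600\,Z(\rho).
\end{equation}

\noindent\textbf{Step 2 --} \textit{Cutting the path near its minimum.}
For $0<\delta<x$, let $t_0=0$ and
$$t_{j+1}=\inf\{t\ge t_j:X_t\le X_{t_j}-\delta\}.$$
These stopping times tend to infinity. Let $t^*$ be the last of them which does not exceed $T$, and note that $X_{t^*}\le x$. We define a measure on $[0,x]$ by
$$U^V_\delta(x,dm)=\sum_{j\ge0}\E_x\big[e_V(t_j);\ t_j\le T,\ X_{t_j}-\delta\in dm\big],$$
and denote its mass by $|U^V_\delta(x)|$. If $t_j\le T$ and $X_{t_j}=m+\delta$, then $t^*=t_j$ exactly when $X>m$ on $[t_j,T]$. The strong Markov property therefore gives, for $g\ge0$,
\begin{equation}\label{cut}
\E_x[e_V(T)g(X_T);X_{t^*}\ge\delta]=\int G_{V(\cdot+m)}[g(\cdot+m)](\delta)\,U^V_\delta(x,dm).
\end{equation}
The remaining paths are negligible when $V$ is $V_r$ or $V_\rho$. Indeed, by \eqref{return} and Lemma \ref{est}\,$(v)$,
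\begin{equation}\label{rest}
\E_x[e_V(T);X_{t^*}<\delta]\le\sup_{(0,\delta]}G_V1\to0\qquad\text{as }\delta\to0.
\end{equation}

\noindent\textbf{Step 3 --} \textit{An upper bound near the origin.}
We claim that
\begin{equation}\label{upper}
M:=\sup_{(0,s]}H_\rho\le2h(s)Z(\rho).
\end{equation}
Let $V=V_\rho$ and $0<\delta<x\le s$. On $\{T<\tau\}$,
$$e_V(T)=\exp\int_{t^*}^TV(X_u)\,du+\int_0^{t^*}V(X_t)\Big(\exp\int_t^TV(X_u)\,du\Big)dt.$$
We take expectations over $\{T<\tau\}$. We treat the first term as in Step 2, with no weight before $t^*$. Since $V(\cdot+m)\le V$, it contributes at most $|U^0_\delta(x)|H_\rho(\delta)+o(1)$ as $\delta\to0$. Moreover $|U_\delta^0(x)|h(\delta)\le h(x)$, by \eqref{cut} for the zero potential.

In the second term, the path visits $(0,s]$ between the times $t$ and $T$, namely at $t^*$. By the Markov property at $t$ and \eqref{return}, this term contributes at most $M\cdot GV(x)$. By Lemma \ref{est}\,$(iv)$, $GV(x)\le4h(s)/h(\rho)\le1/2$. Taking the lower limit as $\delta\to0$, we obtain
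$$H_\rho(x)\le h(x)Z(\rho)+M/2,$$
and \eqref{upper} follows because $M\le1$.
\smallskip

\noindent\textbf{Step 4 --} \textit{Undoing the translation.}
We claim that
\begin{equation}\label{slide}
K_r\ge\tfrac12(H_\rho-M)\qquad\text{in }(0,\infty).
\end{equation}
This is trivial in $(0,s]$, so let $x>s$. For $q\in[r,s]$, translation invariance and the monotonicity of $\kappa$ give
\begin{align*}
K_r(x-q)&=\E_x\Big[\exp\int_0^T\kappa(X_t-q+r)\,dt;\ T<\tau_q\Big]\\
&\ge\E_x[e_{V_\rho}(T);T<\tau_s]\ \ge\ H_\rho(x)-M,
\end{align*}
where the last inequality is \eqref{return}. Now let $\varsigma=\tau_{x-r}$. By Lemma \ref{est}\,$(iii)$ and \eqref{scales},
$$\PP_x(\varsigma\le T,\ X_\varsigma\ge x-s)\ge1-h(r)-\frac{h(r)}{h(s-r)}\ge1-\frac1{24}-\frac2{24}\ge\frac12.$$
On this event $e_{W_r}(\varsigma)\ge1$ and $X_\varsigma=x-q$ with $q\in[r,s]$. The strong Markov property at $\varsigma$ proves \eqref{slide}.
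\smallskip

\noindent\textbf{Step 5 --} \textit{Comparison of the masses at the origin.}
Let $0<\delta<r$ and $\tau^+=\tau^+_{\rho/2}$. On $(0,\rho/2)$ we have $W_r\ge\kappa(\rho)=V_\rho$. Using the strong Markov property at $\tau^+$, first for $K_r$ and then, after \eqref{slide}, for $H_\rho$, we get
\begin{align*}
K_r(\delta)&\ge\E_\delta[e_{V_\rho}(T);T<\tau^+]+\E_\delta[e_{V_\rho}(\tau^+)K_r(X_{\tau^+});\tau^+\le T]\\
&\ge\tfrac12H_\rho(\delta)-\tfrac12M\,\E_\delta[e_{V_\rho}(\tau^+);\tau^+\le T].
\end{align*}
On $\{\tau^+<\tau\}$ we have
$$e_{V_\rho}(\tau^+)=1+\int_0^{\tau^+}V_\rho(X_t)\Big(\exp\int_t^{\tau^+}V_\rho(X_u)\,du\Big)dt.$$
The Markov property at $t$, \eqref{stop} and Lemma \ref{est} then give
$$\E_\delta[e_{V_\rho}(\tau^+);\tau^+\le T]\le\PP_\delta(\tau^+\le T,\ \tau^+<\tau)+GV_\rho(\delta)\le\frac{6h(\delta)}{h(\rho)}.$$
With \eqref{upper} and \eqref{scales}, this yields $K_r(\delta)\ge\frac12H_\rho(\delta)-\frac14Z(\rho)h(\delta)$. Therefore
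$$\liminf_{\delta\to0^+}\frac{K_r(\delta)}{h(\delta)}\ge\frac{Z(\rho)}4\ge\frac{Z(r)}{2400}.$$
Choose $\delta_n\to0$ such that $H_r(\delta_n)/h(\delta_n)\to Z(r)$. With $c_0=1/2500$, we have for large $n$
\begin{equation}\label{masses}
K_r(\delta_n)\ge c_0H_r(\delta_n).
\end{equation}

\noindent\textbf{Step 6 --} \textit{Conclusion.}
Consider the probability measures $\Sigma_{r,n}(g)=G_{W_r}g(\delta_n)/K_r(\delta_n)$. By \eqref{dynkin}, they satisfy \eqref{Sigma} for every $\varphi\in\D_0$ with $\varphi(\delta_n)=0$. In particular,
$$\Sigma_{r,n}(\chi_R)\le\|L\chi_R\|_\infty+\kappa(R)\qquad\text{for }R\ge\delta_n,$$
and the right-hand side tends to $0$ as $R\to\infty$. These measures are thus tight, uniformly in $r$ and $n$. Along a subsequence, $\Sigma_{r,n}$ converges weakly to a probability measure $\Sigma_r$ satisfying \eqref{Sigma}, and the family $(\Sigma_r)$ is tight.

Finally, let $0<x\le r$. For $m\in[0,r]$ we have
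$$W_r\le V_r(\cdot+m)\le V_r,\qquad g(\cdot+m)\ge g-r\Lip(g).$$
We insert these bounds in \eqref{cut} and \eqref{rest}, and find
\begin{align*}
G_{V_r}g(x)&\ge|U^{V_r}_{\delta_n}(x)|\,K_r(\delta_n)\,\big(\Sigma_{r,n}(g)-r\Lip(g)\big),\\
G_{V_r}1(x)&\le|U^{V_r}_{\delta_n}(x)|\,H_r(\delta_n)+o(1).
\end{align*}
If $\Sigma_r(g)\le r\Lip(g)$, then \eqref{BHI} is trivial. Otherwise it follows from \eqref{masses} as $n\to\infty$.
\end{proof}

\section{Failure of comparison for general reflections}\label{sec:counter}

The general assumptions $(\mathrm H^0_\eta)$--$(\mathrm H^4_\eta)$ of \cite{BCGJ} are shared by the censored and the non-censored models. For $N=1$ they amount to \eqref{refl}, a bound $|\eta(x,z)|\le C|z|$, and continuity in $x$ for $\mu$-a.e.\ $z$. We show that they do not imply comparison. Some further structure, such as censoring or the contraction property, is needed.

\begin{theorem}\label{counter}
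Let $N=1$ and $c\in\{0,1\}$. There are a symmetric measure $\mu$ satisfying $\Hm$ and $\Hs$ with this value of $c$, a reflection $\eta$ which is continuous in $x$ and satisfies \eqref{refl} and $|\eta(x,z)|\le|z|$, a function $f\in C_b(\domb)$ and a point $x_0\in\dom$ with the following properties. The sequence $u_k(x_0)$ of Theorem \ref{trunc} diverges, and the subsolution $\overline u$ and the supersolution $\underline u$ satisfy $\overline u(x_0)>\underline u(x_0)$.
\end{theorem}

The jumps will have very sparse sizes $r_1>r_2>\cdots$. Each reflection reads the position modulo $r_{k+1}$ and copies it to the scale $r_k$. In this way a choice made at the smallest scale survives up to the largest one.

\begin{proof}
\textbf{Step 1 --} \textit{Construction.}
Let $\alpha=1/2$ if $c=0$ and $\alpha=3/2$ if $c=1$. Let $r_k$, $k\ge1$, be positive integer powers of $1/4$ with $r_{k+1}\le r_k/16$, to be chosen below, and set
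$$\mu=\sum_{k\ge1}r_k^{-\alpha}(\delta_{r_k}+\delta_{-r_k}).$$
Then $\Hm$ and $\Hs$ hold. Let $\Theta:\R\to[0,2/3]$ be continuous and $1$-periodic, with $\Theta=j/3$ on $[\frac j3-\frac1{10},\frac j3+\frac1{10}]$ for $j=0,1,2$. Put $j_k=1$ for odd $k$ and $j_k=2$ for even $k$. For $0\le x<r_k$ we define
$$x+\eta(x,-r_k)=r_k\,\Theta\Big(\frac x{r_{k+1}}\Big)+\frac{j_kr_k}3\Big(1-\frac{10x}{r_{k+1}}\Big)^+.$$
We call such a move a reflection of level $k$. The right-hand side lies in $[0,r_k]$ and tends to $0$ as $x\to r_k$. For outside jumps of any other size we set $\eta(x,z)=-x$. Then $\eta$ has the stated properties. We take $f=\Theta(\cdot/r_1)$ and $x_0=r_1/2$.

Let $B^k$ be independent random walks on $\Z$, started at $0$, which jump by $+1$ and by $-1$ at rate $r_k^{-\alpha}$ each. Let $\gamma_k$ be the first jump time of $B^k$, and $\vartheta_k\ge\gamma_k$ its hitting time of $-1$. Let $T$ be an independent exponential time with mean $1$. For $n\ge2$, let $Y$ be the process which moves by $\eta(Y_{t-},\pm r_k)$ when $B^k$ jumps by $\pm1$, for $k\le n$. Then $w_n(x)=\E_xf(Y_T)$ solves the problem in which only the sizes $r_1,\dots,r_n$ are kept. Hence $(w_n)$ is a subsequence of $(u_k)$.

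Let $\mathcal E_n$ be the event on which
\begin{gather}
\vartheta_1<T,\qquad\vartheta_{k+1}<\gamma_k\quad\text{for }k<n,\label{order}\\
\sup_{t\le T}\Big|\sum_{k<i\le n}r_iB^i_t\Big|\le\frac{r_k}{20}\quad\text{for all }k\ge1.\label{noise}
\end{gather}
By recurrence, $\vartheta_k\to0$ in probability as $r_k\to0$. By Doob's inequality, \eqref{noise} fails for a given $k$ with probability at most $800\,r_k^{-2}\sum_{i>k}r_i^{2-\alpha}$. We can therefore choose $r_1,r_2,\dots$ successively so small that $\PP(\mathcal E_n)\ge9/10$ for all $n$. From now on we work on $\mathcal E_n$ and up to time $T$.
\smallskip

\noindent\textbf{Step 2 --} \textit{Starting from the origin.}
Let $Y_0=0$, $j=j_n$ and $\vartheta_0=\infty$. We claim that every reflection of level $i$ occurs strictly before $\vartheta_{i-1}$ and sends $Y$ to $jr_i/3$. By \eqref{order}, the first reflection has level $n$, occurs at time $\vartheta_n$ and starts from $0$, so the claim holds for it.

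Assume that it holds for a reflection of level $i$ at time $s$. Until the next reflection,
\begin{equation}\label{free}
Y_t=\frac{jr_i}3+\sum_{k\le n}r_k(B^k_t-B^k_s).
\end{equation}
For $l\ge i$ the integer $r_i/r_l$ is congruent to $1$ modulo $3$. Hence \eqref{noise} gives
\begin{equation}\label{class}
\operatorname{dist}\Big(\frac{Y_t}{r_l},\ \frac j3+\Z\Big)\le\frac1{10}\qquad\text{for all }l\ge i.
\end{equation}
In particular $Y_t>r_i/5>r_{i+1}$, so the next reflection has a level $k\le i$.

If $i\ge2$, this next reflection does occur, and no later than $\vartheta_{i-1}$. Indeed, suppose that there is none in $(s,\vartheta_{i-1})$. Just before $\vartheta_{i-1}$, the walks of index less than $i-1$ have not moved, and $B^{i-1}_t=0\le B^{i-1}_s$. By \eqref{free} and \eqref{noise}, $Y_t\le r_i+r_{i-1}/10<r_{i-1}$, so the jump at time $\vartheta_{i-1}$ is a reflection.

By \eqref{order}, it follows that $k\in\{i-1,i\}$ and that the reflection occurs strictly before $\vartheta_{k-1}$. By \eqref{class} with $l=k+1$, it sends $Y$ to $jr_k/3$. This proves the claim.

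There are finitely many jumps before $T$, and every reflection of level $i\ge2$ is followed by another one. The last reflection therefore has level $1$, and \eqref{class} gives $f(Y_T)=j_n/3$. Since $0\le f\le2/3$,
$$|w_n(0)-j_n/3|\le1/15.$$

\noindent\textbf{Step 3 --} \textit{Starting from $x_0$.}
Note that $x_0\in r_2\Z$. By \eqref{noise}, until the first reflection $Y_t$ is within $r_1/20$ of $r_1(\frac12+B^1_t)$ and within $r_2/20$ of $r_2\Z$. The first reflection thus occurs at $\vartheta_1<T$, has level $1$, and sends $Y$ to $0$. By the strong Markov property at $\vartheta_1$,
$$|w_n(x_0)-w_n(0)|\le1/15.$$
Hence $w_n(x_0)\le7/15$ for odd $n$ and $w_n(x_0)\ge8/15$ for even $n$. We conclude by Theorem \ref{trunc}.
\end{proof}

\appendix
\section{Estimates for the killed process}

We keep the notation of Section \ref{sec:half}. The first lemma expresses that censoring does not create mass, cf.\ \cite{BBC,CCR}.

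\begin{lemma}\label{submarkov}
Let $0\le V\le\kappa$ and $x,s>0$. For every stopping time $\varsigma$ of $X$,
\begin{equation}\label{stop}
\E_x[e_V(\varsigma);\varsigma<\infty]\le1.
\end{equation}
In particular $G_V1\le1$, and
\begin{equation}\label{return}
\E_x[e_V(T);\tau_s\le T]\le\sup_{(0,s]}G_V1.
\end{equation}
\end{lemma}

\begin{proof}
By the compensation formula, the process $n_t=1_{\{\tau\le t,\,X_\tau<0\}}$ has the continuous compensator $A_t=\int_0^{t\wedge\tau}\kappa(X_u)\,du$. Hence
$$e^{A_t}(1-n_t)=1-\int_0^te^{A_u}\,d(n_u-A_u)$$
is a nonnegative local martingale, and thus a supermartingale. It dominates $e_V(t)$, which proves \eqref{stop}. By the strong Markov property, the left-hand side of \eqref{return} equals $\E_x[e_V(\tau_s)\,G_V1(X_{\tau_s});\tau_s\le T]$, and we apply \eqref{stop}.
\end{proof}

\begin{lemma}\label{est}
For all $x,s>0$ the following hold.
\begin{itemize}
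\item[$(i)$] On $(0,\infty)$, $h$ is positive, nondecreasing and subadditive, and it tends to $1$ at infinity. If $h(0^+)=0$, it is continuous on $[0,\infty)$.
\item[$(ii)$] $\PP_x(\tau_s^+\le T,\ \tau_s^+<\tau)\le h(x)/h(s)$.
\item[$(iii)$] $GW_s(x)=\PP_x(\tau\le T,\ X_\tau<-s)\le h(x)/h(s)$.
\item[$(iv)$] $GV_s(x)\le4h(x)/h(s)$.
\item[$(v)$] $h(x)\le G_{V_s}1(x)\le5h(x)/h(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ We have $h(x)=\PP(J<x)$, which gives monotonicity and the limit. A path started at $x+s$ which survives until $T$ either stays above $s$, or visits $(0,s]$ and survives afterwards. Hence $h(x+s)\le h(x)+h(s)$. Positivity and continuity follow from these properties.

$(ii)$ This is the strong Markov property at $\tau_s^+$, since $h(X_{\tau_s^+})\ge h(s)$.

$(iii)$ The equality is the compensation formula, which also gives $G\kappa\le1$. By \eqref{G}, the monotonicity of $\kappa$ and the independence of $J$ and $S$,
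$$GW_s(x)\le h(x)\,\E\kappa(S+s)\qquad\text{and}\qquad1\ge G\kappa(s)\ge h(s)\,\E\kappa(S+s).$$

$(iv)$ We have $V_s\le W_{s/2}+\kappa1_{[s/2,\infty)}$. To the first term we apply $(iii)$. To the second we apply the strong Markov property at $\tau^+_{s/2}$, together with $G\kappa\le1$ and $(ii)$. Thus $GV_s(x)\le2h(x)/h(s/2)$, and $h(s)\le2h(s/2)$.

$(v)$ By \eqref{series} and $G_{V_s}1\le1$, we have $h\le G_{V_s}1\le h+GV_s$. We conclude by $(iv)$.
\end{proof}

\end{document}
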